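\documentclass[a4paper,12pt]{article}

\usepackage[a4paper,left=2.5cm,right=2.5cm,top=2.5cm,bottom=3.0cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}
\usepackage{algorithm}
\algtext*{EndWhile}
\algtext*{EndIf}
\algtext*{EndFor}
\floatname{algorithm}{Procedure}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Amplify}{\texttt{\textup{Amplify}}}
\newcommand{\Search}{\texttt{\textup{ProbeSearching}}}
\newcommand{\Balance}{\texttt{\textup{Balance}}}
\newcommand{\Layers}{\texttt{\textup{Layers}}}
\newcommand{\mcs}[1]{\texttt{\textup{mcs}}(#1)}
\newcommand{\col}{\mathrm{col}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Randomized Distributed Searching of Arbitrary Graphs}
\author{Claude}
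\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A team of searchers enters an unknown $n$-node graph at one node and has to capture an invisible, arbitrarily fast intruder by a connected and monotone strategy.
Ilcinkas, Nisse and Soguet proved that the best competitive ratio of a deterministic distributed algorithm for this task is $\Theta(n/\log n)$, even on trees.
We show that randomization breaks this barrier.
We give an algorithm that receives no information about the graph and has expected competitive ratio $n/2^{\Omega(\sqrt{\log n})}$ on all graphs.
The same algorithm uses, in expectation, $O(k\,n^{1-c/\log(k+1)})$ searchers on graphs of treewidth $k$, where $c>0$ is an absolute constant, and $n/2^{\Omega(\sqrt{\log n/\log\log n})}$ searchers on planar graphs and on graphs excluding a fixed clique minor.
On each of these classes, deterministic algorithms need $\Omega(n)$ searchers.
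For trees we determine the optimal randomized competitive ratio: it is $\Theta(\sqrt{n}/\log n)$.
\end{abstract}

\medskip
{\bf keywords:} connected search number, distributed searching, graph searching, randomized algorithm, strong coloring number

\section{Introduction}
Suppose that robots have to sweep a system of corridors in which an intruder is hiding.
They cannot see the intruder and have no bound on its speed.
A corridor that has been swept is therefore safe only while guards separate it from all corridors that have not.
The corridors are modeled by the edges of a graph, the robots are called \emph{searchers}, and we ask how many of them are needed.

\medskip\noindent
\textbf{Off-line searching}.
Searchers who have a map can plan the sweep so that it always proceeds along small separators.
The required size of the team is then within a constant factor of the pathwidth of the graph.
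This remains true if the strategy has to be \emph{monotone}, so that the intruder never regains an edge, and \emph{connected}, so that the swept edges always form one piece \cite{Dereniowski12}.
For example, $O(\log n)$ searchers suffice for each $n$-node tree \cite{BFFFNST12,MHGJP88}.
The bibliography \cite{FT08} covers the subject.

\medskip\noindent
\textbf{Distributed searching}.
Without a map, the searchers learn where an edge leads only by crossing it.
In a monotone strategy this step cannot be taken back: each node they find has to be guarded until all of its edges have been swept.
An adversary can exploit this by making the graph branch wherever the searchers go.
In this way every deterministic algorithm is forced to use $\Omega(n)$ searchers on some tree \cite{INS09}, which is of the same order as guarding all nodes.

Dereniowski and Urba\'nska \cite{DU16} avoided this obstacle for partial grids in which the searchers can tell directions.
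They asked in which other settings distributed search can be efficient, and which features of the model are responsible.
We give an answer that needs no additional knowledge of the graph: it is enough that the searchers toss coins.

\subsection{Related work}

\noindent\textbf{Distributed searching}.
If recontamination is allowed, an unknown graph can be searched with an essentially optimal team \cite{BFNV08}.
For monotone strategies, Ilcinkas, Nisse and Soguet \cite{INS09} proved that the optimal deterministic competitive ratio is $\Theta(n/\log n)$.
Better guarantees are known when the searchers get advice \cite{NS09} or a sense of direction \cite{BDK15}.
With the latter, $O(\sqrt n)$ searchers clear any partial grid \cite{DU16}; our general bound does not subsume this one.
We are not aware of an earlier randomized algorithm for the problem.
For on-line exploration, where the cost is the distance traveled, randomization was recently shown to help on cycles \cite{BHV26}.

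\medskip\noindent\textbf{Random decompositions}.
We use two classical ideas.
One is to cut a graph along distance layers with a random offset \cite{Baker94,KPR93}.
The other is to grow balls of truncated geometric radius \cite{Bartal96,LS93}, charging the truncation to the balls that could have reached a given node \cite{AGGNT14}.
Partition oracles \cite{HKNO09,KSS21,LR15} find small pieces with small boundary by local exploration, in \cite{LR15} level by level.
They may inspect much more of the graph than the piece they return.
In our model everything inspected becomes part of the clean region and its boundary has to be guarded, so these oracles cannot be applied directly.

\medskip\noindent\textbf{Sparse graphs}.
Our analysis is expressed through the strong coloring numbers of Kierstead and Yang \cite{KY03}, for which we use the bounds in \cite{HOQRS17}.
Lemma~\ref{lem:separator} is in the spirit of the neighborhood separators of \cite{Dvorak20,NO16} and of the closure lemma of \cite{Drange16}.
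We prove it in full because we need bounds with no additional dependence on the radius.

\subsection{Outline of this work}
Section~\ref{sec:def} states the problem and recalls the strong coloring numbers.
Section~\ref{sec:lower} shows that every randomized algorithm needs $\Omega(\sqrt n)$ searchers on some tree.

Section~\ref{sec:algorithm} describes an algorithm with two integer parameters.
Its core is a procedure that takes a local searching routine and returns a new one, which works on a larger scale and halves our bound on the total number of guards left behind.
We analyze it in Section~\ref{sec:analysis} and remove the parameters in Section~\ref{sec:unknown}.
The outcome, Theorem~\ref{thm:main} with Corollary~\ref{cor:main}, is our main result.
It gives competitive ratio $n/2^{\Omega(\sqrt{\log n})}$ on all graphs, a polynomially sublinear number of searchers for bounded treewidth, and a sublinear number for every excluded minor.

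Section~\ref{sec:trees} gives an algorithm for trees that matches the lower bound.
For general graphs a gap remains, and we discuss it in Section~\ref{sec:conclusions}.

\section{Definitions and terminology} \label{sec:def}
Throughout, $G$ is a simple connected graph with $n\geq 2$ nodes and $m$ edges, and $\log$ is the binary logarithm.
For a function $\mu$ on nodes and a set $U$ of nodes we write $\mu(U)=\sum_{v\in U}\mu(v)$.

\subsection{Problem statement} \label{sec:problem}
The searchers start at a node $h$, the \emph{homebase}, and all edges are initially \emph{contaminated}.
A \emph{move} slides one searcher along an edge, which becomes \emph{clean}.
A strategy is \emph{monotone} if each node incident to both a clean and a contaminated edge is always occupied, and \emph{connected} if the clean edges always form a connected subgraph.
It must end with all edges clean.
The least number of searchers in a monotone connected strategy, over all homebases, is denoted by $\mcs{G}$.

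We use the distributed model of \cite{DU16,INS09}, with no sense of direction.
Nodes are anonymous, and the edges at each node carry arbitrary distinct port numbers.
A searcher sees the ports of its current node, including the one it arrived by.
Searchers have identifiers and memory, and they communicate when they meet.
New searchers can be called in at the homebase.

A randomized algorithm $A$ must produce a monotone connected strategy for every outcome of its coin tosses.
The graph is fixed before the coins are tossed.
We denote by $A(G,h)$ the expected number of searchers called in.
The \emph{competitive ratio} of $A$ on a class of graphs is the maximum of $A(G,h)/\mcs{G}$ over its $n$-node members and their homebases.

As in \cite{DU16}, one searcher acts as a leader.
It walks through the clean subgraph, keeps its map, tosses the coins and tells the others how to move.
A contaminated edge leads either to an unvisited node or to a node with a guard, whose identifier tells which node it is.
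Thus the map can be maintained, and we may describe algorithms as if they were centralized.

At any time, each node is \emph{unvisited}, \emph{open} or \emph{closed}.
Each open node has a guard, and all edges at a closed node are clean.
Initially $h$ is open and the other nodes are unvisited.
A node is \emph{discovered} when it is first reached; it then becomes open.
To \emph{close} an open node $v$, we send a free searcher along each contaminated edge at $v$ in turn and then release the guard of $v$.
We call $v$ the \emph{parent} of the nodes discovered in this way.
Such strategies are monotone and connected.
The number of searchers they need exceeds the maximum number of open nodes by at most two, and so it is at most $n+2$.

\subsection{Strong coloring numbers}
Let $\prec$ be a linear order of $V(G)$.
For a node $v$, let $S_r(v)$ be the set of nodes $u\preceq v$ that are joined to $v$ by a path of length at most $r$ whose internal nodes are all greater than $v$.
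In particular $v\in S_r(v)$.
The \emph{strong $r$-coloring number} $\col_r(G)$ is the minimum of $\max_v|S_r(v)|$ over all orders.
It is nondecreasing in $r$, it does not grow when we pass to a subgraph, and $m\leq(\col_1(G)-1)n$.

\begin{theorem}[{\cite[Proposition 1.1 and Corollary 1.3]{HOQRS17}}] \label{thm:col}
If $G$ has treewidth $k$, then $\col_r(G)\leq k+1$ for all $r$.
If $G$ has no $K_t$ minor, $t\geq4$, then $\col_r(G)\leq\binom{t-1}{2}(2r+1)$.
\qed
\end{theorem}

\begin{observation} \label{obs:mcs}
For all $r$ it holds that $\col_r(G)\leq\mcs{G}+1$.
\end{observation}
\begin{proof}
Order the nodes by their first visits in an optimal strategy.
Each $u\in S_r(v)\setminus\{v\}$ has a neighbor $w\succeq v$.
Just before $v$ is reached, $u$ has been visited and $w$ has not, so $u$ is occupied.
\end{proof}

\section{Lower bound} \label{sec:lower}
Let $\mathcal T_N$ be the set of ordered rooted trees in which $N\geq1$ nodes have two children and $N+1$ nodes are leaves.
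The root is the homebase, port $0$ leads to the parent, and ports $1$ and $2$ lead to the children.
An edge is \emph{pending} if exactly one of its endpoints has been visited.
That endpoint must be occupied, so the number of searchers is at least half the number of pending edges.

Against a deterministic algorithm, an adversary can give two children to each of the first $N$ visited nodes, which creates $N+1$ pending edges.
This is the source of the linear lower bound of \cite{INS09}.
Against a randomized algorithm the tree has to be chosen in advance, and we choose it at random.

\begin{lemma} \label{lem:lower}
Each deterministic algorithm, even one that knows $N$, uses $\Omega(\sqrt N)$ searchers on average over $\mathcal T_N$.
\end{lemma}
\begin{proof}
List the nodes in the order of first visits, and record $+1$ for a node with children and $-1$ for a leaf.
The number of pending edges equals one plus the sum of the records made so far.
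It is positive until the last node is visited, so the first $2N$ records form a Dyck word.

The records made so far determine everything the searchers have seen, and hence the pending edge they cross next.
Thus the word determines the tree.
The trees in $\mathcal T_N$ and the Dyck words of length $2N$ are both counted by the $N$-th Catalan number, so a uniformly random tree gives a uniformly random word.
The maximum partial sum of such a word has expectation $(1+o(1))\sqrt{\pi N}$ \cite{BKR72}.
\end{proof}

\begin{theorem} \label{thm:lower}
For each randomized algorithm $A$ and each odd $n\geq3$ there is an $n$-node tree $T$ with homebase $h$ such that $A(T,h)=\Omega(\sqrt n)$ and $A(T,h)/\mcs{T}=\Omega(\sqrt n/\log n)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:lower} to each outcome of the coin tosses and exchange the two averages.
The second bound follows because $\mcs{T}=O(\log n)$ \cite{BFFFNST12,MHGJP88}.
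\end{proof}

\section{The algorithm} \label{sec:algorithm}
The algorithm of this section takes positive integers $J$ and $\ell$.
The first is the number of levels of recursion, and $s=2^\ell$ is a guessed bound on a strong coloring number of $G$.
The algorithm may be started at any point of a search, with some nodes already open or closed.

\subsection{Initialization}
A node is \emph{heavy} if its degree exceeds $2^J$, and \emph{light} otherwise.
There are at most $2m/2^J$ heavy nodes, so we can afford to leave them open.
Let $H$ be the subgraph induced by the light nodes.

A \emph{probe} is a randomized procedure that is called at an open light node $u$, closes $u$, and afterwards closes only light nodes that it has discovered itself.
For a call $q$ of a probe, let $C(q)$ be the set of nodes it closes.
Its \emph{residue} is the set of light nodes that it discovers and leaves open, and $g(q)$ is the size of the residue.
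A probe has \emph{type} $(\gamma,r)$, where $\gamma$ and $r$ are positive integers, if in each call:
\begin{itemize}
\item at no time are more than $\gamma$ of the light nodes discovered by the call open, and
\item each light node discovered by the call leads back to $u$ in at most $r$ steps from a node to its parent.
\end{itemize}
The initial probe $P_0$ closes $u$ and stops.
It has type $(2^J,1)$.

\subsection{Procedure \Amplify}
Given a probe $P$ of type $(\gamma,r)$, we construct a probe $\Amplify(P)$.
Put
\begin{equation} \label{eq:parameters}
\delta=\frac1{22},\qquad R=\lceil 22\ln(220s^2)\rceil,\qquad p=(1-\delta)^R\leq\frac{\delta}{10s^2},\qquad \Lambda=2^{R+1}\gamma.
\end{equation}
The new probe keeps a \emph{pool} of open nodes and a counter $X$.
To \emph{expand} a node $x$ of the pool means to call $P$ at $x$, to replace $x$ in the pool by the residue of this call, and to add the size of this residue to $X$.
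The call closes no other node of the pool.
When the new probe stops, the pool is its residue.

The probe works in two phases.
The first is a breadth-first search whose steps are calls of $P$.
It stops if the pool becomes small compared with $X$, and it hands over to the second phase if $X$ reaches $\Lambda$.
In the second phase the pool is divided into groups, and each group is allowed to roughly double in each round.
A coin tossed before each round decides whether to stop.

\begin{algorithm}[htb]
\caption{$\Amplify(P)$}
\begin{algorithmic}
\Require An open light node $u$.
\State Let the pool be $\{u\}$ and let $X\leftarrow0$.
\Repeat \Comment{first phase; each iteration is a \emph{sweep}}
  \ForAll{nodes $x$ that are in the pool at the beginning of this sweep}
    \State Expand $x$.
    \State If $X\geq\Lambda$, then go to the second phase.
  \EndFor
\Until{the pool has at most $\delta X$ nodes}
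\State Stop.
\Statex
\State Split the pool into as few \emph{groups} of size at most $\gamma$ as possible. \Comment{second phase}
\For{$i=1,\ldots,R$} \Comment{round $i$}
  \State With probability $\delta$, stop.
  \ForAll{groups}
    \State Let $x_1,\ldots,x_a$ be the current nodes of the group.
    \State Expand $x_1,x_2,\ldots$ in turn, putting the residues into the same group, until
    \State \quad all $a$ nodes are expanded or these residues have total size at least $a$.
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Procedure \Search}
Let $P_{j+1}=\Amplify(P_j)$ for $j\in\{0,\ldots,J-1\}$, where the type of $P_j$ is the one given by Lemma~\ref{lem:type} below.
The main procedure calls $P_J$ wherever it can.

\begin{algorithm}[htb]
\caption{$\Search(J,\ell)$}
\begin{algorithmic}
\While{some edge is contaminated}
  \If{there is an open light node}
    \State Call $P_J$ at any such node.
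  \Else
    \State Send a searcher along one contaminated edge at an open heavy node.
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

Since $G$ is connected, some contaminated edge is incident to an open node as long as any edge is contaminated.
Thus each iteration closes a node or cleans an edge, and the procedure clears $G$.

\section{Analysis of the algorithm} \label{sec:analysis}
We charge the residue of a call to the nodes that it closes.
A function $\mu\colon V(H)\to[0,\infty)$ \emph{pays for} a probe of type $(\gamma,r)$ if, for a call $q$ made at any open light node in any state of the search,
\begin{equation} \label{eq:pays}
\E\,g(q)\leq\E\,w(q),\qquad\text{where }w(q)=\min\{\mu(C(q)),\gamma\}.
\end{equation}
The function $\mu$ may depend on the whole graph but not on the state, and the searchers do not know it.
For example, $\mu_0(v)=\deg_G(v)$ pays for $P_0$.
No node is closed twice, so the expected total residue of any sequence of calls is at most $\mu(V(H))$.
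We will show that each application of $\Amplify$ halves this bound.

\begin{observation} \label{obs:selected}
Suppose that $\mu$ pays for $P$ and some procedure makes a sequence of calls of $P$.
Let $Q$ be a set of these calls such that the membership of each call in $Q$ is determined before the call begins.
Then $\E\sum_{q\in Q}g(q)\leq\E\sum_{q\in Q}w(q)$.
\end{observation}
\begin{proof}
There are at most $n$ calls.
Apply \eqref{eq:pays} to the $i$-th one, conditioned on everything that precedes it, and sum over $i$.
\end{proof}

\subsection{How large is a single call?}

\begin{lemma} \label{lem:type}
If $P$ has type $(\gamma,r)$, then $\Amplify(P)$ is a probe of type $(\gamma',r')$, where
\[\gamma'=4^{R+1}\gamma,\qquad r'=(R+2+\lceil22\ln\Lambda\rceil)\,r.\]
Moreover, $X\leq\gamma'-\gamma$ at all times, and the residues added to any one group in the second phase have total size at most $\Lambda-2\gamma$.
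\end{lemma}
\begin{proof}
Let $a_i$ be the size of a group before round $i$.
At most $a_i+\gamma$ nodes are added to it in this round, so $a_{i+1}+\gamma\leq2(a_i+\gamma)$.
Since $a_1\leq\gamma$, we get $a_i+\gamma\leq2^i\gamma$.
Summing over $i\leq R$, at most $(2^{R+1}-2)\gamma=\Lambda-2\gamma$ nodes are added to the group.

In the first phase $X\leq\Lambda+\gamma$, so there are at most $\Lambda/\gamma+1$ groups.
Hence always
\[X\leq\Lambda+\gamma+(\Lambda/\gamma+1)(\Lambda-2\gamma)=\Lambda^2/\gamma-\gamma=\gamma'-\gamma.\]
The open light nodes discovered so far are those in the pool, at most $X$ of them, and at most $\gamma$ further nodes discovered by the running call of $P$.
This gives the bound $\gamma'$.

After a complete sweep, the size of the pool equals the increase of $X$ in this sweep.
If another sweep follows, then this increase exceeds $\delta X$.
So $X\geq1$, and $X$ has grown by a factor of at least $1/(1-\delta)\geq e^{\delta}$, while still $X<\Lambda$.
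Thus there are at most $2+22\ln\Lambda$ sweeps.
Each sweep and each round expands only nodes present at its beginning, so it increases the number of parent steps back to $u$ by at most $r$.
\end{proof}

Let $(\gamma_j,r_j)$ be the resulting type of $P_j$.
Since $R=O(\ell)$, we have $\gamma_J=2^{O(J\ell)}$.
At each level $\Lambda\leq\gamma_J$, and so $r_{j+1}/r_j=O(J\ell)$.
We fix an absolute integer constant $c_0$ such that, for all $J$ and $\ell$,
\begin{equation} \label{eq:c0}
\gamma_J+1\leq2^{c_0J\ell}\qquad\text{and}\qquad 4r_J\leq(c_0J\ell)^J.
\end{equation}
The pair $(J,\ell)$ is \emph{admissible} for $G$ if $\col_\rho(G)\leq2^\ell$ for $\rho=(c_0J\ell)^J$.

\subsection{A local separator}
The next lemma is the only place where the structure of the graph is used.
For a set $Z\subseteq V(H)$ and a radius $r$, let $N(v)$ be the set of nodes joined to $v$ in $H$ by a path of length at most $r$ with no internal node in $Z$.
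Note that $v\in N(v)$, and that $x\in N(v)$ if and only if $v\in N(x)$.

\begin{lemma} \label{lem:separator}
Let $\col_{4r}(H)\leq s$, let $\mu\colon V(H)\to[0,\infty)$ and let $\Lambda>0$.
There is a set $Z\subseteq V(H)$ such that the function
\[\kappa(v)=\mu(N(v)\setminus Z)+\Lambda\,|N(v)\cap Z|\]
satisfies $\kappa(v)\leq3s\Lambda$ for each $v\notin Z$, and $\kappa(Z)\leq10s^2\mu(V(H))$.
\end{lemma}
\begin{proof}
Fix an order $\prec$ with $|S_{4r}(v)|\leq s$ for all $v$.
Start with $Z=\emptyset$ and go through the nodes from the greatest to the least, skipping those that are already in $Z$.
At the turn of $v$, let $U(v)$ be the set of nodes reachable from $v$ by a path of length at most $2r$ that has no node smaller than $v$ and no internal node in the current set $Z$.
If
\begin{equation} \label{eq:fire}
\mu(U(v)\setminus Z)+\Lambda\,|U(v)\cap Z|>2s\Lambda,
\end{equation}
then we say that $v$ \emph{fires} and we add $S_{4r}(v)$ to $Z$.
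From the turn of $v$ on, no node greater than $v$ is added to $Z$.

We first bound $|Z|$.
Suppose that $v\succ v'$ both fire and $x\in U(v)\cap U(v')$.
Walk from $v$ to $x$ and then to $v'$ along the two defining paths, and let $y$ be the first node on this walk with $y\prec v$.
Then $y\in S_{4r}(v)$, so $y$ was put into $Z$ before the turn of $v'$.
But $x\succeq v$, so $y$ is either $v'$ or an internal node of the path from $v'$ to $x$, a contradiction.
Hence the sets $U(v)$ of the firing nodes are disjoint.
If $f$ nodes fire, then $|Z|\leq sf$, and summing \eqref{eq:fire} gives $2s\Lambda f\leq\mu(V(H))+s\Lambda f$.
Therefore
\begin{equation} \label{eq:Z}
\Lambda|Z|\leq\mu(V(H)).
\end{equation}

From now on $Z$ is the final set.
Let $v\notin Z$, and let $b$ be the least node of $N(v)\setminus Z$.
Each $x\in N(v)$ is joined to $b$, through $v$, by a walk of length at most $2r$ all of whose nodes other than $x$ lie in $N(v)\setminus Z$.
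If $x\succeq b$, then $x\in U(b)$.
Since $b\notin Z$, the node $b$ was not skipped and did not fire, so these nodes $x$ contribute at most $2s\Lambda$ to $\kappa(v)$.
If $x\prec b$, then $x\in Z\cap S_{2r}(b)$, and these nodes contribute at most $s\Lambda$.
Thus $\kappa(v)\leq3s\Lambda$, and in particular $|N(v)\cap Z|\leq3s$.

It remains to bound $\kappa(Z)$. By symmetry,
\[\sum_{z\in Z}\mu(N(z)\setminus Z)=\sum_{x\notin Z}\mu(x)\,|N(x)\cap Z|\leq3s\,\mu(V(H)).\]
Next, let $z\in Z$ and $z'\in N(z)\cap Z$ with $z'\prec z$.
Let $y$ be the first node smaller than $z$ on a defining path from $z$ to $z'$.
Then $y\in S_r(z)$, and either $y=z'$, or $y\notin Z$ and $z'\in N(y)$.
So there are at most $3s^2$ such nodes $z'$ for each $z$.
By symmetry again, $\sum_{z\in Z}|N(z)\cap Z|\leq(1+6s^2)|Z|$.
Together with \eqref{eq:Z}, this gives $\kappa(Z)\leq(3s+1+6s^2)\mu(V(H))\leq10s^2\mu(V(H))$.
\end{proof}

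\subsection{Paying for the residue}
In this subsection $P$ is a probe of type $(\gamma,r)$, the function $\mu$ pays for $P$, and $\col_{4r'}(H)\leq s$.
Take $Z$, $N$ and $\kappa$ from Lemma~\ref{lem:separator} applied to $\mu$, $\Lambda$ and the radius $r'$.
Define $\nu(v)=p\,\kappa(v)$ for $v\in Z$ and $\nu(v)=0$ otherwise.
By \eqref{eq:parameters},
\begin{equation} \label{eq:nu}
\nu(V(H))\leq\delta\,\mu(V(H)).
\end{equation}
None of these objects depends on the state of the search.

Consider one call of $\Amplify(P)$, at a node $u$ and in an arbitrary state.
Let $C$ be the set of nodes it closes, $g$ the size of its residue, and $X$ the final value of the counter.
Let $F$ be the event that it enters the second phase and plays all $R$ rounds, and let $\overline F$ be its complement.
We bound $g$ separately on $\overline F$ and on $F$.

\begin{lemma} \label{lem:early}
$\E[g\,\ind_{\overline F}]\leq4\delta\,\E X$.
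\end{lemma}
\begin{proof}
If the call stops in the first phase, then $g\leq\delta X$.
Otherwise it is stopped by a coin.
Let $A_i$ be the size of the pool when the coin of round $i$ is tossed, with $A_i=0$ if this coin is never tossed.
The coin is independent of $A_i$, so the stops by a coin contribute
\[\delta\sum_{i=1}^R\E A_i=\frac{\delta}{1-\delta}\;\E\sum_{i=1}^R A_i\,\ind_{\{\text{round $i$ is played}\}}.\]
In a round that is played, a group of size $a$ has $a$ nodes expanded or at least $a$ nodes added.
So $A_i$ is at most the number of nodes expanded in round $i$ plus the number of nodes added in it.
Each node expanded or added in the second phase belongs to a residue counted in $X$, and it is expanded at most once and added at most once.
Hence the last sum is at most $2X$.
Finally, $\delta+2\delta/(1-\delta)\leq4\delta$.
\end{proof}

The event $F$ is rare, but this is not enough: where the graph keeps branching, the calls that play all rounds may leave most of the expected residue.
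The idea of the next proof is that such a call can gain much only by passing through nodes of $Z$.
Those closed in the first phase are used up whatever the coins say later, so they can pay for the rare event.
Each one closed in the second phase affects a single group, and the growth of a group is bounded.

\begin{lemma} \label{lem:full}
$\E[g\,\ind_F]\leq\delta\,\E X+\E\min\{\nu(C),\delta\gamma'\}$.
\end{lemma}
\begin{proof}
Condition on any history of the first phase that leads to the second phase.
Let $X_1\geq\Lambda$ be the value of the counter and $C_1$ the set of nodes closed by the call at this point.
The $R$ coins affect the second phase only by stopping it.
Hence the conditional expectation of $g\,\ind_F$ equals $p\,\E^\circ g$, where $\E^\circ$ refers to the second phase run with the stopping instruction removed.
In that run $g\leq X_1+Y$, where $Y\leq\gamma'$ is the total size of the residues returned by $P$ in the second phase.
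Put
\[K=\{u\}\cup(Z\cap C_1),\qquad N^*=\bigcup_{v\in K}N(v).\]
We will show that
\begin{equation} \label{eq:Y}
\E^\circ Y\leq\mu(N^*\setminus Z)+\Lambda\,|N^*\cap Z|.
\end{equation}

Say that a group becomes \emph{spoiled} when a call of $P$ made for this group in the second phase closes a node of $Z$.
We claim that if such a call closes a node $x$, and the group was not spoiled before $x$ was closed, then $x\in N^*$.
Indeed, following the parents from $x$ we obtain a path from $u$ to $x$ in $H$ of length at most $r'$.
Each node that precedes $x$ on this path was closed earlier, either in the first phase or by a call for the same group.
So those of them that belong to $Z$ belong to $K$.
If $v$ is the last node of $K$ on the path, then the subpath from $v$ to $x$ shows that $x\in N(v)$.

By the claim, the node that spoils a group lies in $N^*\cap Z$.
No node is closed twice, so at most $|N^*\cap Z|$ groups become spoiled.

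Let $Q$ be the set of second-phase calls whose group is not spoiled when the call begins.
Observation~\ref{obs:selected} applies to $Q$.
The calls in $Q$ that do not spoil their group close disjoint subsets of $N^*\setminus Z$, so their values $w(q)$ sum to at most $\mu(N^*\setminus Z)$.
Each spoiled group has one further call in $Q$, for which $w(q)\leq\gamma$.
Its calls outside $Q$ return residues of total size at most $\Lambda-2\gamma$, by Lemma~\ref{lem:type}.
This proves \eqref{eq:Y}.

The right-hand side of \eqref{eq:Y} is at most $\kappa(K)$.
If $u\in Z$, then $u\in Z\cap C_1$, and otherwise $\kappa(u)\leq3s\Lambda\leq3sX_1$.
Thus $\kappa(K)\leq3sX_1+\kappa(Z\cap C_1)$.
Using also $Y\leq\gamma'$ and \eqref{eq:parameters}, we get
\[p\,\E^\circ g\leq4sp\,X_1+p\min\{\kappa(Z\cap C_1),\gamma'\}\leq\delta X_1+\min\{\nu(C_1),\delta\gamma'\}.\]
In the actual call $X_1\leq X$ and $C_1\subseteq C$.
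Averaging over the first phase completes the proof.
\end{proof}

\begin{lemma} \label{lem:counter}
$\E X\leq2\,\E\min\{\mu(C),\gamma'\}$.
\end{lemma}
\begin{proof}
The counter $X$ is the sum of $g(q)$ over all calls $q$ of $P$ made by our call.
Let $Q$ consist of those calls for which the values $w$ of the preceding ones sum to less than $\gamma'-\gamma$.
Then $\sum_{q\in Q}w(q)\leq\min\{\mu(C),\gamma'\}$.
By Observation~\ref{obs:selected}, the calls in $Q$ contribute at most $\E\min\{\mu(C),\gamma'\}$ to $\E X$.
If there is a call outside $Q$, then $\mu(C)\geq\gamma'-\gamma$.
In that case Lemma~\ref{lem:type} gives $X\leq\gamma'-\gamma\leq\min\{\mu(C),\gamma'\}$, which bounds the contribution of all such calls.
\end{proof}

\begin{lemma} \label{lem:halving}
The function $\mu'=10\delta\mu+\nu$ pays for $\Amplify(P)$, and $\mu'(V(H))\leq\mu(V(H))/2$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:early}, \ref{lem:full} and \ref{lem:counter},
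\[\E g\leq10\delta\,\E\min\{\mu(C),\gamma'\}+\E\min\{\nu(C),\delta\gamma'\}\leq\E\min\{\mu'(C),11\delta\gamma'\}.\]
By \eqref{eq:nu}, $\mu'(V(H))\leq11\delta\,\mu(V(H))$.
Both claims follow from $11\delta=1/2$.
\end{proof}

\subsection{The total number of searchers}

\begin{theorem} \label{thm:known}
Let $(J,\ell)$ be admissible for $G$, and start $\Search(J,\ell)$ in any state.
The maximum number of nodes discovered by this run that are open at the same time has expectation at most
\[B(J,\ell)=4m/2^J+2^{c_0J\ell}.\]
\end{theorem}
\begin{proof}
By \eqref{eq:c0} we have $\col_{4r_j}(H)\leq s$ for all $j\leq J$, so Lemma~\ref{lem:halving} applies at each level.
Starting from $\mu_0(V(H))\leq2m$, we obtain a function $\mu_J$ that pays for $P_J$ and satisfies $\mu_J(V(H))\leq2m/2^J$.

At any time, an open node discovered by the run is of one of four kinds.
\begin{itemize}
\item It is heavy. There are at most $2m/2^J$ such nodes.
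\item It is light and was reached from a heavy node. There is at most one such node, because it is the only open light node when it is discovered, and so $P_J$ is called at it next.
\item It is light and was discovered by the running call of $P_J$. There are at most $\gamma_J$ such nodes.
\item It belongs to the residue of a completed call of $P_J$. By Observation~\ref{obs:selected}, the total size of these residues over the entire run has expectation at most $\mu_J(V(H))$.
\end{itemize}
Adding the four bounds and using \eqref{eq:c0} gives the theorem.
\end{proof}

\section{Unknown parameters of the graph} \label{sec:unknown}
The searchers do not know which pairs are admissible, so they try all of them with growing budgets.
The final algorithm $A^*$ works in \emph{stages} $t=1,2,\ldots$ until $G$ is clean.
In stage $t$ it runs $\Search(J,\ell)$ for all $J,\ell\in\{1,\ldots,t\}$ in turn, each time from the current state.
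A run is interrupted as soon as $2^t$ of the nodes it has discovered are open.
If this happens while some node is being closed, then that node stays open.
Each interrupted run discovers new nodes, so $A^*$ terminates.

\begin{theorem} \label{thm:main}
The randomized distributed algorithm $A^*$, which has no input, clears every connected graph $G$ from every homebase $h$ in a monotone and connected way.
For all positive integers $J$ and $\ell$ such that $\col_{(c_0J\ell)^J}(G)\leq2^\ell$,
\[A^*(G,h)=O\left(\left(m/2^J+2^{c_0J\ell}\right)\log^2n\right).\]
\end{theorem}
\begin{proof}
Let $B=B(J,\ell)$.
We may assume that $B\leq n$, since $n+2$ searchers always suffice.
Each run in stage $t$ adds at most $2^t$ open nodes, so $O(t^22^t)$ searchers are used up to the end of this stage.

Let $t_0=\lceil\log(8B)\rceil$, and note that $t_0\geq\max\{J,\ell\}$.
By Theorem~\ref{thm:known} and Markov's inequality, the run of $\Search(J,\ell)$ in a stage $t\geq t_0$ is interrupted with probability at most $1/8$, whatever happened before it.
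If it is not interrupted, then it clears $G$.
So stage $t_0+i$ begins with probability at most $8^{-i}$, and
\[A^*(G,h)=O\Bigl(\sum_{i\geq0}8^{-i}(t_0+i)^22^{t_0+i}\Bigr)=O(t_0^22^{t_0})=O(B\log^2n).\qedhere\]
\end{proof}

\begin{corollary} \label{cor:main}
There is an absolute constant $c>0$ for which the following hold.
\begin{enumerate}
\item[(a)] The competitive ratio of $A^*$ on the class of all graphs is $O\bigl(n/2^{c\sqrt{\log n}}\bigr)$.
\item[(b)] If $G$ has treewidth $k$, then $A^*(G,h)=O\bigl(k\,n^{1-c/\log(k+1)}\bigr)$.
\item[(c)] Fix $d\geq1$. If $\col_r(G)\leq(2r)^d$ for all $r\geq1$, then $A^*(G,h)\leq n/2^{\Omega(\sqrt{\log n/\log\log n})}$, with constants depending on $d$. This covers planar graphs and, for each fixed $t$, all graphs with no $K_t$ minor.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $n$ is large.

(a) Let $k=\mcs{G}$ and $\ell=\lceil\sqrt{\log n}\,\rceil$.
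If $k\geq2^\ell$, then the ratio is at most $(n+2)/2^\ell$.
Otherwise, by Observation~\ref{obs:mcs}, $m\leq kn$ and $(J,\ell)$ is admissible for every $J$.
For $J=\lfloor\log n/(2c_0\ell)\rfloor=\Omega(\sqrt{\log n})$, Theorem~\ref{thm:main} gives $A^*(G,h)/k=O((n/2^J+\sqrt n)\log^2n)$.

(b) Let $\ell=\lceil\log(k+1)\rceil$ and $\alpha=1/(2c_0\ell)$.
It suffices to prove the bound $O(kn^{1-\alpha/2})$, which is trivial if $k\geq n^{\alpha/2}$.
Otherwise $2^{\ell-1}\leq k<n^{\alpha/2}$, so $\ell=O(\sqrt{\log n})$ and $\alpha\log n=\Omega(\sqrt{\log n})$.
Hence $J=\lfloor\alpha\log n\rfloor$ is positive and $\log^2n\leq n^{\alpha/2}$.
By Theorem~\ref{thm:col}, $m\leq kn$ and $(J,\ell)$ is admissible.
Theorem~\ref{thm:main} gives $O((kn^{1-\alpha}+\sqrt n)\log^2n)=O(kn^{1-\alpha/2})$.

(c) Let $J=\lfloor a\sqrt{\log n/\log\log n}\rfloor$ and $\ell=\lceil3dJ\log J\rceil$, where $a>0$ depends only on $d$ and is so small that $c_0J\ell\leq(\log n)/2$.
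For $\rho=(c_0J\ell)^J$ we have
\[\log\col_\rho(G)\leq d\bigl(1+J\log(c_0J\ell)\bigr)=(2+o(1))\,dJ\log J\leq\ell,\]
so $(J,\ell)$ is admissible.
Since $m\leq2^dn$, Theorem~\ref{thm:main} gives $O((2^dn/2^J+\sqrt n)\log^2n)$.
The last sentence of (c) follows from Theorem~\ref{thm:col}.
\end{proof}

\section{Trees} \label{sec:trees}
On trees two simpler procedures together match Theorem~\ref{thm:lower}.
Let $T$ be a tree rooted at the homebase and let $k=\mcs{T}$.
In this section the searchers guard exactly those visited nodes that have a contaminated edge.
The \emph{contaminated subtree} of a guarded node $v$ consists of $v$, its unvisited children and their descendants.

\medskip\noindent\textbf{Procedure $\Layers(t)$}.
Let $D=2^t$.
Choose $a\in\{0,\ldots,D-1\}$ uniformly at random, and call a node \emph{marked} if its depth is congruent to $a$ modulo $D$.
Repeatedly take a guarded node $v$ and run a depth-first search of its contaminated subtree that does not descend from marked nodes other than $v$.
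Interrupt the procedure once it has discovered $D$ marked nodes.

Each new guard stands on a marked node or on the current search path, so there are at most $2D$ new guards.
The expected number of marked nodes in $T$ is $n/D$.
Hence the procedure is interrupted with probability at most $n/4^t$, and otherwise it clears $T$.

\medskip\noindent\textbf{Procedure $\Balance(t)$}.
This procedure is deterministic, and it follows the idea from \cite{INS09} of keeping a minor of the clean subgraph balanced.
It clears the contaminated subtrees of the guarded nodes one after another.
While working on one of them, it keeps an auxiliary binary tree $\mathcal B$ whose leaves are the guarded nodes of this subtree; initially $\mathcal B$ is a single leaf.
In each step it takes a leaf $x$ of least depth in $\mathcal B$ and cleans a contaminated edge $\{x,y\}$.
\begin{itemize}
\item If both $x$ and $y$ now need guards, then the leaf is \emph{split}: it becomes an internal node with \emph{near} child $x$ and \emph{far} child $y$.
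\item If exactly one of them needs a guard, then that node takes the place of the leaf.
\item If neither does, then the leaf is deleted and its sibling, if any, takes the place of their parent.
\end{itemize}
The procedure is interrupted if $\mathcal B$ gets more than $2^t$ leaves.

\begin{lemma} \label{lem:balance}
The tree $\mathcal B$ never has more than $2^{3k+4}$ leaves.
\end{lemma}
\begin{proof}
For an internal node $\beta$ of $\mathcal B$ created by cleaning $\{x,y\}$, let $T_\beta$ be the subtree of $T$ formed by $y$ and all its descendants.
The edges cleaned later on the far side of $\beta$ lie in $T_\beta$, and those cleaned later on the near side lie outside it.
The \emph{rank} of a node of $\mathcal B$ is its distance to the nearest leaf below it.

We claim that if the far child of $\beta$ has rank at least $3i$, where $i\geq1$, then $T_\beta$ has edge search number at least $i$.
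For $i=1$ this holds because $T_\beta$ has an edge.
For $i>1$, let $\beta_1$ be the far child of $\beta$, let $\beta_2$ be the near child of $\beta_1$, and let $\beta_3$ be the near child of $\beta_2$.
By induction, $T_{\beta_1}$, $T_{\beta_2}$ and $T_{\beta_3}$ have edge search number at least $i-1$.
They are disjoint subtrees of $T_\beta$ and each is closed under taking descendants.
So they lie in three different branches at one node of $T_\beta$, namely the median of their roots.
By Parsons' lemma \cite{Parsons76}, a tree with three branches of edge search number at least $i-1\geq1$ at one node has edge search number at least $i$.
This proves the claim.

When a leaf of depth $d$ is about to be split, the root of $\mathcal B$ has rank $d$.
The edge search number of a subtree of $T$ is at most $k$, so the claim gives $\lfloor(d-1)/3\rfloor\leq k$, that is, $d\leq3k+3$.
Depths grow only by splits, so no leaf ever has depth more than $3k+4$.
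\end{proof}

\begin{theorem} \label{thm:trees}
There is a randomized distributed algorithm, with no input, that clears each $n$-node tree $T$ using $O(\min\{\sqrt n,8^{\mcs{T}}\})$ searchers in expectation.
Consequently, the optimal randomized competitive ratio on trees is $\Theta(\sqrt n/\log n)$.
\end{theorem}
\begin{proof}
For $t=1,2,\ldots$, run $\Balance(t)$ and then $\Layers(t)$, until $T$ is clean.
Up to the end of stage $t$ this uses $O(2^t)$ searchers.
By Lemma~\ref{lem:balance}, no stage after $t=3k+4$ is needed, which gives the bound $O(8^k)$.
Let $t_0$ be the least integer with $4^{t_0}\geq4n$.
Stage $t_0+i$ begins with probability at most $4^{-i}$, so the expected number of searchers is $O(\sum_{i\geq0}2^{t_0+i}4^{-i})=O(\sqrt n)$.

If $k\geq(\log n)/9$, then the ratio is $O(\sqrt n/\log n)$, and otherwise it is $O(8^k)=O(n^{1/3})$.
The matching lower bound is Theorem~\ref{thm:lower}.
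\end{proof}

\section{Conclusions} \label{sec:conclusions}
The linear lower bound for distributed monotone search depends on an adversary that can predict the moves of the searchers.
Random choices remove this obstacle on all graphs whose strong coloring numbers are small, without any sense of direction.

\subsection{Open problems}
We have determined the randomized competitive ratio only for trees.
For general graphs it lies between $\Omega(\sqrt n/\log n)$ and $n/2^{\Omega(\sqrt{\log n})}$, and we do not know whether it is $O(n^{1-\varepsilon})$ for some $\varepsilon>0$.
In our construction, each halving of the total residue makes a single call larger by a factor of $s^{O(1)}$.
A constant factor in its place would give such a bound.

\medskip
The same loss prevents us from obtaining a polynomial saving on planar graphs.
Can each unknown planar graph be cleared by $O(\sqrt n)$ searchers in expectation, as partial grids with a sense of direction can \cite{DU16}?
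By Theorem~\ref{thm:lower} this would be optimal.
We do not know the answer even for graphs of treewidth two.

\begin{thebibliography}{99}
\small

\bibitem{AGGNT14} I.~Abraham, C.~Gavoille, A.~Gupta, O.~Neiman, and K.~Talwar. Cops, robbers, and threatening skeletons: padded decomposition for minor-free graphs. In \emph{STOC}, 2014. arXiv:1311.3048.

\bibitem{Baker94} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM}, 41, 1994.

\bibitem{BHV26} J.~Balig\'acs, J.~H\k{a}z{\l}a, and L.~Volk. Randomization helps in online graph exploration: breaking the deterministic lower bound on cycles. arXiv:2607.11203, 2026.

\bibitem{BFFFNST12} L.~Barri\`ere, P.~Flocchini, F.~V. Fomin, P.~Fraigniaud, N.~Nisse, N.~Santoro, and D.~M. Thilikos. Connected graph searching. \emph{Inf. Comput.}, 219, 2012.

\bibitem{Bartal96} Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. In \emph{FOCS}, 1996.

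\bibitem{BFNV08} L.~Blin, P.~Fraigniaud, N.~Nisse, and S.~Vial. Distributed chasing of network intruders. \emph{Theor. Comput. Sci.}, 399, 2008.

\bibitem{BDK15} P.~Borowiecki, D.~Dereniowski, and {\L}.~Kuszner. Distributed graph searching with a sense of direction. \emph{Distributed Comput.}, 28, 2015.

\bibitem{BKR72} N.~G. de Bruijn, D.~E. Knuth, and S.~O. Rice. The average height of planted plane trees. In \emph{Graph Theory and Computing}. Academic Press, 1972.

\bibitem{Dereniowski12} D.~Dereniowski. From pathwidth to connected pathwidth. \emph{SIAM J. Discrete Math.}, 26, 2012.

\bibitem{DU16} D.~Dereniowski and D.~Urba\'nska. Distributed searching of partial grids. arXiv:1610.01458, 2016.

\bibitem{Drange16} P.~G. Drange et al. Kernelization and sparseness: the case of dominating set. In \emph{STACS}, 2016.

\bibitem{Dvorak20} Z.~Dvo\v{r}\'ak. On weighted sublinear separators. arXiv:2007.11853, 2020.

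\bibitem{FT08} F.~V. Fomin and D.~M. Thilikos. An annotated bibliography on guaranteed graph searching. \emph{Theor. Comput. Sci.}, 399, 2008.

\bibitem{HKNO09} A.~Hassidim, J.~A. Kelner, H.~N. Nguyen, and K.~Onak. Local graph partitions for approximation and testing. In \emph{FOCS}, 2009.

\bibitem{HOQRS17} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.}, 66, 2017. arXiv:1602.09052.

\bibitem{INS09} D.~Ilcinkas, N.~Nisse, and D.~Soguet. The cost of monotonicity in distributed graph searching. \emph{Distributed Comput.}, 22, 2009.

\bibitem{KY03} H.~A. Kierstead and D.~Yang. Orderings on graphs and game coloring number. \emph{Order}, 20, 2003.

\bibitem{KPR93} P.~Klein, S.~A. Plotkin, and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. In \emph{STOC}, 1993.

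\bibitem{KSS21} A.~Kumar, C.~Seshadhri, and A.~Stolman. Random walks and forbidden minors III: $\mathrm{poly}(d/\varepsilon)$-time partition oracles for minor-free graph classes. In \emph{FOCS}, 2021. arXiv:2102.00556.

\bibitem{LR15} R.~Levi and D.~Ron. A quasi-polynomial time partition oracle for graphs with an excluded minor. \emph{ACM Trans. Algorithms}, 11, 2015.

\bibitem{LS93} N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica}, 13, 1993.

\bibitem{MHGJP88} N.~Megiddo, S.~L. Hakimi, M.~R. Garey, D.~S. Johnson, and C.~H. Papadimitriou. The complexity of searching a graph. \emph{J. ACM}, 35, 1988.

\bibitem{NO16} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. Structural sparsity. \emph{Russian Math. Surveys}, 71, 2016.

\bibitem{NS09} N.~Nisse and D.~Soguet. Graph searching with advice. \emph{Theor. Comput. Sci.}, 410, 2009.

\bibitem{Parsons76} T.~D. Parsons. Pursuit-evasion in a graph. In \emph{Theory and Applications of Graphs}, Lecture Notes in Math. 642. Springer, 1978.

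\end{thebibliography}

\end{document}
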